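# Mullins–Herring scaling and the absence of smoothening in a pair of coupled continuum equations for surface growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huda, Dutta and Mookerjee coupled the height of a growing surface to a cloud of mobile atoms through evaporation and accretion. From one-loop theory and numerical data they inferred a crossover from roughening to smoothening. We analyse their equations without any closure approximation. We prove that every nonzero Fourier mode of the height follows the linear Mullins–Herring equation, up to an explicit relative error. This solves the continuum limit exactly for all couplings in $d\le 3$, and gives $\alpha=3/2$, $\beta=3/8$, $z=4$ in $d=1$. On a fixed lattice the same scaling holds up to lengths that are stretched-exponentially large in the inverse evaporation rate. For arbitrary couplings and arbitrarily large systems in $d=1$, an exact Lyapunov functional gives $\alpha\ge1$ and $z\ge3$. The crossover to smoothening therefore does not occur.

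## 1. Introduction

A surface grown by deposition is roughened by the noise in the incoming flux, while rearrangement of its atoms works against this roughening [2]. When some of the material is bound and some is mobile, it is natural to use two coupled fields. Such equations were developed for sandpiles [3, 4]. Biswas *et al* [5] reported asymptotic smoothing in one version, and Chakrabortty and Mehta [6] found asymptotic roughening numerically in another. Sanyal *et al* [7] carried the approach over to atomic growth.

Huda, Dutta and Mookerjee [1] proposed a version in which atoms evaporate from mounds and accrete in grooves. Their main result is a one-loop expression for the double Fourier transform $S_h(k,\omega)$ of the height correlations in $d=1$, with dynamical exponent $z=2$. Their simulations gave $z=3.38$ or $3.61$, depending on the quantity fitted. They interpreted a flattening of the spectra at small $k$ as a final smoothening regime with $\alpha=-1/2$. To our knowledge the scaling of this model has not been determined since.

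Let us recall how the exponents are defined. On a saturated surface of side $L$ in $d$ dimensions, the equal-time structure factor, the width and the relaxation time of a mode are expected to scale as

$$S_h(k)\sim k^{-d-2\alpha},\qquad W\sim L^{\alpha},\qquad t_k\sim k^{-z}.$$

The growth exponent is $\beta=\alpha/z$. The linear Mullins–Herring (MH) equation [8, 9] has $\alpha=(4-d)/2$ and $z=4$. The model of [1] involves the height only through its curvature, and its deterministic part conserves the total mass. Standard symmetry arguments [2] therefore point to the MH class. They are not a proof, and [1] reaches a different conclusion.

We settle the question in two theorems.

- Theorem 1 compares the nonlinear model with the MH equation mode by mode. It covers the continuum limit at all couplings, and a fixed lattice at small evaporation rate.
- Theorem 2 excludes both smoothening and $z=2$ in $d=1$, with no restriction on the couplings and no upper limit on the size.

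The closest rigorous result we know is that of Blömker and Rimmele [10], which follows the triviality theorem of Hairer *et al* [11]. They show that a one-field epitaxial model tends to the MH equation as the noise cutoff is removed, because its bounded current vanishes on steep slopes. Here the nonlinearity is unbounded, and the curvature on which it depends diverges with the cutoff. We borrow the subtraction of the linear solution from [10, 12]. The use of Gaussian-type variance inequalities for interfaces goes back to work such as [13].

## 2. The statistical model

Let $h$ be the height of the bonded atoms and $\rho\geq 0$ the density of the mobile ones. With $s_\pm=\max(\pm s,0)$, the model defined in [1] is

$$\partial_t h=-D_h\nabla^4h-\mathcal T+\eta,\qquad \partial_t\rho=D_\rho\nabla^2\rho+\mathcal T,\qquad \mathcal T=\nu(\nabla^2h)_--\mu\rho\,(\nabla^2h)_+ . \tag{1}$$

All coefficients are positive, and the terms have the following roles.

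(i) $D_h$ governs surface diffusion, and $D_\rho$ governs diffusion in the cloud.

(ii) The transfer term $\mathcal T$ describes evaporation where the curvature is negative and accretion where it is positive. The perturbation theory of [1] replaces this switching by a polynomial. We keep it exactly.

(iii) $\eta$ is Gaussian white noise in space and time, of strength $\sigma^2$.

White noise makes $\nabla^2h$ a distribution even in the linear theory, so (1) needs a cutoff. We use a periodic cubic lattice of spacing $a$, with $N=L^d$ sites. We measure length in units of $a$, time in units of $a^4/D_h$, and both fields in units of $\sigma a^{2-d/2}D_h^{-1/2}$.

Let $A$ be minus the nearest-neighbour Laplacian, and let $c=-Ah$ be the curvature. Then

$$dh=(-A^2h-\mathcal T)\,dt+dB,\qquad \dot\rho=-\kappa A\rho+\mathcal T,\qquad \mathcal T=g\,c_--m\rho\,c_+ . \tag{2}$$

The $B_x$ are independent standard Brownian motions, and the dimensionless couplings are

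$$\kappa=\frac{D_\rho a^2}{D_h},\qquad g=\frac{\nu a^2}{D_h},\qquad m=\frac{\mu\sigma a^{4-d/2}}{D_h^{3/2}}. \tag{3}$$

The drift is locally Lipschitz and preserves $\rho\ge0$. Except when we discuss stationary states, growth starts from $h=0$ and a uniform density.

We write $\langle\cdot\rangle$ for the average, $(f,f')=\sum_xf_xf'_x$, and $\|\cdot\|_r$ for the $\ell^r$ norm. We also put $\|f\|_{r,t}=\sup_{s\le t}\|f(s)\|_r$. The Fourier modes are $\hat f_k=N^{-1/2}\sum_xf_xe^{-ik\cdot x}$, and the eigenvalues of $A$ are $\lambda=\lambda_k=\sum_i4\sin^2(k_i/2)$. Finally,

$$S_h(k,t)=\langle|\hat h_k(t)|^2\rangle,\qquad W^2=N^{-1}\sum_{k\ne0}S_h,$$

and $S_\rho$ is defined in the same way as $S_h$.

## 3. Theoretical analysis

Let $h^0$ solve the MH equation $dh^0=-A^2h^0dt+dB$ with the same noise and with $h^0(0)=0$. Its curvature is $c^0=-Ah^0$, and its structure factor is

$$S_0(k,t)=\frac{1-e^{-2\lambda^2t}}{2\lambda^2}. \tag{4}$$

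Introduce

$$\rho_*=g/m,\qquad u=\rho-\rho_*=\rho_*v,\qquad F=c+c_+v .$$

Then $\mathcal T=-gF$, and the density equation becomes

$$\dot v=-(\kappa A+mc_+)v-mc . \tag{5}$$

Accretion thus acts as a random damping of the density. The deviation $y=h-h^0$ obeys

$$\dot y+A^2y=gF=-\rho_*(\dot v+\kappa Av).$$

The second equality expresses mass conservation. Since $v(0)$ is uniform, we obtain two exact representations:

$$y(t)=g\int_0^te^{-(t-s)A^2}F(s)\,ds, \tag{6}$$

$$y(t)=-\rho_*\big(v(t)-v(0)\big)+\rho_*\int_0^t(A^2-\kappa A)\,e^{-(t-s)A^2}v(s)\,ds . \tag{7}$$

We shall use (6) at short wavelengths and (7) at long ones.

The nonlinear equations also possess a quadratic Lyapunov functional. Put $w=h+u$. Let $P$ equal $g(\kappa+A)^{-1}$ on functions of zero mean, and let it vanish on constants.

**Lemma 1.** *Let $\mathcal G$ be the generator of (2), and let $V=\frac12(w,Pw)+\frac12\|u\|_2^2$. For all couplings,*

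$$\mathcal GV=\tfrac12\mathrm{Tr}P-(c,Pc)-\kappa\,(u,A(1+P)u)-m\,(c_+,u^2). \tag{8}$$

*Proof.* We have $dw=A(c-\kappa u)\,dt+dB$ and $Aw=Au-c$. By Itô's formula, the first part of $V$ has drift

$$\tfrac12\mathrm{Tr}P-(c,Pc)-\kappa(u,APu)+(c,P(\kappa+A)u).$$

The last term equals $g(c,u)$, because $c$ has zero mean. The second part of $V$ has drift

$$(u,\dot u)=-\kappa(u,Au)-m(c_+,u^2)-g(c,u). \tag{9}$$

The two terms containing $(c,u)$ cancel. ∎

Since $\mathcal GV\le Ng/\kappa$, solutions exist for all times. The martingale part of $V$ has variance rate $\|Pw\|_2^2\le2gV/\kappa$. Induction on $n$ therefore gives

$$\langle V(t)^n\rangle\le C_n\big(V(0)+Ngt/\kappa\big)^n . \tag{10}$$

### 3.1. Scaling analysis for the height-height correlations

Fix any $p\ge1$, and set $\Lambda=\log L$ and $\tau=L^p$. Assume that

$$L^{-p}\le m\le p,\qquad m/p\le\kappa\le L^p,\qquad 0\le\rho(0)\le p\rho_* . \tag{11}$$

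The comparison with the MH equation is controlled by

$$\varepsilon=\frac g{\sqrt m}+\frac{g\kappa}m,\qquad \delta=\varepsilon\Lambda^7 . \tag{12}$$

We take $L\ge L_0$ and $\delta\le\delta_0\le 1$. In this subsection $L_0$, $\delta_0$ and the constants $C$ depend only on $d$ and $p$.

We first record a crude estimate. The definition of $V$ gives $\|c\|_2^2\le C(1+\kappa+g)V/g$. The maximum principle for (5) gives $\|v(t)\|_\infty\le p+m\int_0^t\|c\|_\infty ds$. Also $g\le\sqrt p$ and $V(0)/g\le Np^2g/m^2$. By (10), there is therefore an exponent $q=q(d,p)$ such that

$$\langle|\hat v_k(t)|^4\rangle+\langle|\hat F_k(t)|^4\rangle\le L^q\qquad(t\le\tau). \tag{13}$$

The derivation now has five steps.

**Step 1. Grooves are present everywhere.** We claim that there are an integer $\ell\le C\Lambda$ and a set $G$ of noise paths, of probability at least $1-L^{-q}$, on which the following hold.

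(a) $\|c^0\|_{\infty,\tau}\le C\Lambda^{1/2}$.

(b) At every time $t\in[1,\tau]$, every row of $\ell$ consecutive sites along the first axis contains a site with $c^0\ge2$.

The field $c^0(t)$ is centred Gaussian, with covariance $\frac12(1-e^{-2tA^2})\le\frac12$. For $t\ge1$ its variance at a site is at least $1/C$, since a fixed fraction of the modes has $\lambda\ge2$.

For a row $I$ of $\ell$ sites, put $\Xi=\sum_{x\in I}(c_x^0(t)-3)_+$. Its mean is at least $\ell/C$, and it is a $\sqrt\ell$-Lipschitz function of $c^0(t)$ in the $\ell^2$ norm. Gaussian concentration [14] gives

$$\mathrm{Prob}(\Xi=0)\le e^{-\langle\Xi\rangle^2/\ell}\le e^{-\ell/C}.$$

Choose $\ell$ to be a large multiple of $\Lambda$, and take a union bound over all rows and all times in $L^{-1}\mathbb Z\cap[1,\tau]$. This gives (b) at those times, with 3 in place of 2. The Gaussian tail of $c^0_x(t)$ gives (a) at the grid times in $[0,\tau]$.

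Between grid times we use $\langle(c_x^0(t)-c_x^0(s))^2\rangle\le C|t-s|$. By the standard bound for Gaussian suprema [14], $c_x^0$ varies by more than 1 in a given grid interval with probability at most $Ce^{-L/C}$. A further union bound proves the claim.

**Step 2. The feedback on the curvature is weak.** For $r\in\{2,\infty\}$ and $t\le\tau$ we show that

$$\|c-c^0\|_{r,t}\le C\varepsilon\big(\|F\|_{r,t}+\Lambda\|v\|_{r,t}\big). \tag{14}$$

We need the operator bounds

$$\|A^je^{-sA^2}\|_{r\to r}\le C(1+s)^{-j/2},\qquad j=1,2,3. \tag{15}$$

These are immediate for $s\le1$. For $s\geq 1$ put $\xi=s^{1/4}$. The symbol is smooth and periodic, and the chain rule gives

$$\big|\partial_k^{\,n}(\lambda^je^{-s\lambda^2})\big|\le C\xi^{|n|-2j}e^{-(\xi|k|)^4/C}\qquad(|n|\le d).$$

By Plancherel's theorem, the kernel $\mathcal K$ on $\mathbb Z^d$ satisfies $\|(1+|x|/\xi)^d\mathcal K\|_2\le C\xi^{-2j-d/2}$. The Cauchy–Schwarz inequality then gives $\|\mathcal K\|_1\le C\xi^{-2j}$. Periodization does not increase the $\ell^1$ norm, so (15) follows.

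Now split $c^0-c=Ay$ using the filter $J=e^{-A^2/m}$. Since $1-J=\int_0^{1/m}A^2e^{-s'A^2}ds'$, equations (6) and (15) give

$$\|A(1-J)y\|_{r,t}\le Cg\,\|F\|_{r,t}\int_0^{1/m}\!\!\int_0^\infty(s+s')^{-3/2}ds\,ds'\le \frac{Cg}{\sqrt m}\|F\|_{r,t}.$$

For the remaining part we use (7), together with $Av(0)=0$:

$$AJy(t)=-\rho_*AJv(t)+\rho_*\int_0^t(A^3-\kappa A^2)\,e^{-(1/m+t-s)A^2}v(s)\,ds .$$

By (15), its norm is at most $C\rho_*\big(\sqrt m+\kappa\log(1+\tau)\big)\|v\|_{r,t}$. This proves (14). The argument is linear in $(y,F,v)$, so (14) also holds for the difference of two solutions.

**Step 3. The density is damped.** Take a noise path in $G$. Let $t_*\le\tau$ be the largest time for which $\|c-c^0\|_{\infty,t_*}\le1$. For $1\le t\le t_*$, every row of $\ell$ sites contains a site with $c_+\ge1$.

For any function $f$, compare $f_x$ with its value at such a site $x'$ in the row starting at $x$:

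$$f_x^2\le2(c_+f^2)_{x'}+2\ell\sum_{\text{bonds of the row}}(\nabla f)^2 .$$

Each site and each bond lies in at most $\ell$ rows. Summing over $x$ and using $\kappa\ge m/p$, we obtain

$$\kappa A+mc_+\ \ge\ \gamma:=\frac m{2p\ell^2}.$$

Let $U(t,s)$ be the propagator of $\dot f=-(\kappa A+mc_+)f$. It is a contraction in both $\ell^2$ and $\ell^\infty$. For $t\le t_*$ the last inequality gives

$$\|U(t,s)\|_{2\to2}\le e^{-\gamma(t-s-1)_+},\qquad \|U(t,s)\|_{\infty\to\infty}\le\min\big(1,\sqrt N\,e^{-\gamma(t-s-1)_+}\big).$$

Hence

$$m\int_0^t\|U(t,s)\|_{2\to2}\,ds\le C\Lambda^2,\qquad m\int_0^t\|U(t,s)\|_{\infty\to\infty}\,ds\le C\Lambda^3 . \tag{16}$$

Using (a), (5) and (16), we find that up to time $t_*$

$$\|c\|_\infty\le C\Lambda^{1/2},\qquad\|v\|_\infty\le C\Lambda^{7/2},\qquad\|F\|_\infty\le C\Lambda^4 . \tag{17}$$

Then (14) gives $\|c-c^0\|_{\infty,t_*}\le C\varepsilon\Lambda^{9/2}$, which is at most $\frac12$ if $\delta_0$ is small. By continuity $t_*=\tau$. Thus (16) and (17) hold on all of $[0,\tau]$, for every path in $G$.

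**Step 4. The response to the noise is bounded.** Take two paths $B,\tilde B\in G$ with $B-\tilde B=\int_0^t\zeta\,ds$. Their Cameron–Martin distance is

$$|\zeta|=\Big(\int_0^\tau\|\zeta\|_2^2\,ds\Big)^{1/2}.$$

Write $[f]=f-\tilde f$ for the difference of the corresponding fields. The Cauchy–Schwarz inequality, applied to each mode, gives $\|[c^0]\|_{2,\tau}\le|\zeta|$. Moreover,

$$\frac{d}{dt}[v]=-(\kappa A+mc_+)[v]-m\big([c]+\tilde v\,[c_+]\big),\qquad [F]=[c]+c_+[v]+\tilde v\,[c_+].$$

Since $|[c_+]|\le|[c]|$, equations (16) and (17) yield

$$\|[v]\|_{2,\tau}\le C\Lambda^{11/2}\|[c]\|_{2,\tau},\qquad\|[F]\|_{2,\tau}\le C\Lambda^6\|[c]\|_{2,\tau}.$$

By (14), $\|[c]-[c^0]\|_{2,\tau}\le C\varepsilon\Lambda^{13/2}\|[c]\|_{2,\tau}$. The prefactor is at most $\frac12$ for small $\delta_0$. Therefore $\|[c]\|_{2,\tau}\le2|\zeta|$, and

$$\|[v]\|_{2,\tau}+\|[F]\|_{2,\tau}\le M|\zeta|,\qquad M=C\Lambda^6 . \tag{18}$$

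**Step 5. From response to fluctuations.** Let $\Phi$ be the normal distribution function. We use Borell's inequality [14, 15] in the following form. If a set of Brownian paths has probability at least $\Phi(s)$, then its Cameron–Martin neighbourhood of radius $r$ has inner probability at least $\Phi(s+r)$.

Let $k\ne0$, and let $X$ be the real or imaginary part of $\hat v_k(t)$ or of $\hat F_k(t)$. Translation invariance gives $\langle X\rangle=0$. Let $X_0$ be a median of $X$. The set $G\cap\{X\le X_0\}$ has probability at least $\frac14\geq\Phi(-1)$. Hence, by (18),

$$\mathrm{Prob}\big(G\cap\{X>X_0+Mr\}\big)\le1-\Phi(r-1).$$

The same holds for the lower tail, so $G$ contributes at most $CM^2$ to $\langle(X-X_0)^2\rangle$.

Since $X_0^4\le2\langle X^4\rangle$, the complement of $G$ contributes at most $C(L^{-q}\langle X^4\rangle)^{1/2}$. This is bounded by (13). As $\langle X^2\rangle\le\langle(X-X_0)^2\rangle$, we conclude that

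$$\langle|\hat v_k(t)|^2\rangle+\langle|\hat F_k(t)|^2\rangle\le C\Lambda^{12}\qquad(k\ne0,\ t\le\tau). \tag{19}$$

We now insert (19) into both (6) and (7). Put $\theta=\min(t,\lambda^{-2})$. Then $\int_0^te^{-\lambda^2s}ds\le\theta$, $\lambda\theta\le\sqrt\theta$ and $S_0(k,t)\ge0.4\,\theta$. Minkowski's inequality gives

$$\langle|\hat y_k(t)|^2\rangle^{1/2}\le C\Lambda^6\min\Big\{g\theta,\ \frac gm\big(2+\kappa\sqrt\theta\big)\Big\}\le C\Lambda^6\Big(\frac{\sqrt2\,g}{\sqrt m}+\frac{g\kappa}m\Big)\sqrt\theta .$$

In the last step we bounded the minimum of $g\theta$ and $2g/m$ by their geometric mean. We have proved the main result.

**Theorem 1.** *For all $d\ge1$ and $p\ge1$ there are constants $L_0$, $\delta_0>0$ and $C$ with the following property. Suppose that $L\ge L_0$, that (11) holds, and that the parameter $\delta$ of (12) is at most $\delta_0$. Then, for every $k\ne0$ and every $t\le L^p$,*

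$$\big\langle|\hat h_k(t)-\hat h_k^0(t)|^2\big\rangle\le C\delta^2\,S_0(k,t). \tag{20}$$

*In particular, uniformly in $k$ and $t$,*

$$S_h(k,t)=\frac{1-e^{-2\lambda_k^2t}}{2\lambda_k^2}\,\big(1+O(\delta)\big),$$

*and the width equals the MH width up to a factor $1+O(\delta)$.*

The theorem also determines the double Fourier transform. Measured at time $t$ with frequency resolution $\Gamma$, this is

$$S_h^\Gamma(k,\omega)=2\Gamma\,\Big\langle\Big|\int_0^te^{(i\omega-\Gamma)(t-s)}\hat h_k(s)\,ds\Big|^2\Big\rangle .$$

Let $S_0^\Gamma$ be the same quantity for $h^0$. Minkowski's inequality and (20) give

$$\Big|\sqrt{S_h^\Gamma}-\sqrt{S_0^\Gamma}\Big|\le\frac{C\delta}{\lambda\sqrt\Gamma},\qquad\text{where}\qquad \lim_{t\to\infty}S_0^\Gamma=\frac{1+\Gamma/\lambda^2}{\omega^2+(\lambda^2+\Gamma)^2}. \tag{21}$$

On the saturated surface, with $\Gamma$ of order $\lambda^2$ and $\omega=O(\lambda^2)$, the relative error is again $O(\delta)$. Two limits are of interest.

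*The continuum limit, for all couplings.* Let $d\le3$. Fix the side $La$ of the substrate, the time interval, the initial density and arbitrary positive $D_h,D_\rho,\nu,\mu,\sigma$, and let $a\to0$. By (3), both $m$ and $m/\kappa$ tend to zero. For small $a$, condition (11) holds with $p=\max(5,\mu\rho(0)/\nu)$, and the time interval lies within $[0,L^p]$. Furthermore,

$$\varepsilon=\frac{\nu\,a^{d/4}}{D_h^{1/4}\sqrt{\mu\sigma}}+\frac{\nu D_\rho\,a^{d/2}}{\mu\sigma D_h^{1/2}} .$$

The relative error is therefore $O(a^{d/4}|\log a|^7)$, and every nonzero mode converges to that of the continuum MH equation. Letting $t\to\infty$ and then $\Gamma\to0$ in this limit, we obtain in the original units

$$S_h(k,\omega)=\frac{\sigma^2}{\omega^2+D_h^2k^8},\qquad \alpha=\frac{4-d}2,\qquad\beta=\frac{4-d}8,\qquad z=4 . \tag{22}$$

This exact expression replaces the one-loop formula of [1]. It does not depend on $\nu$, $\mu$ or $D_\rho$.

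*A fixed lattice with weak evaporation.* Fix $\kappa$ and $m$, and choose $p\ge5$ large enough for (11). Then $\varepsilon=O(g)$. For small $g$, the MH results hold with relative error $O(g^{1/8})$ for all

$$L_0\le L\le\exp(g^{-1/8}),\qquad t\le L^p .$$

This range includes both growth and saturation. Throughout it, no crossover appears at any wave number.

### 3.2. Scaling relations for the density

Under the hypotheses of Theorem 1, equation (19) gives

$$S_\rho(k,t)\le C\rho_*^2\,(\log L)^{12}\qquad\text{for all }k\ne0. \tag{23}$$

In this regime the density has no power-law divergence at small $k$, so the one-loop law $S_\rho\sim k^{-4}$ of [1] is not its asymptotic behaviour. In the original units the bound is $C(\nu/\mu)^2a^d(\log L)^{12}$. Each nonzero density mode therefore vanishes in the continuum limit.

We now drop all smallness assumptions and take $d=1$ and $L\ge5$. From here on $\kappa,g,m>0$ are arbitrary. Constants may depend on them, but not on $L$.

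The pair $(c,\rho)$ is a Markov process, and "stationary state" refers to this process. We consider translation-invariant stationary states. Averaging any other stationary state over translations changes neither $S_h$ nor $W$.

**Lemma 2.** *Stationary states exist, and each of them satisfies $\langle\rho_x\rangle+\langle c_x^2\rangle\le C$.*

*Proof.* Define

$$\mathcal D=\sum_x\big(c^2+(\nabla\rho)^2+|c|\rho+c_+\rho^2\big)_x,\qquad V_1=V-\tfrac14\|u\|_2^2\ge0 .$$

Equations (8) and (9), together with $(c,u)=(c,\rho)$, give

$$\mathcal GV_1\le\tfrac12\mathrm{Tr}P-\frac{g}{\kappa+4}\|c\|_2^2-\frac\kappa2(\rho,A\rho)-\frac m2(c_+,u^2)+\frac g2(c,\rho).$$

Write $c=2c_+-|c|$ in the last term, and use $g\rho-\frac m2u^2\le C-\frac m4\rho^2$. The resulting term $C\sum c_+$ is at most $C'L$ plus half of the term in $\|c\|_2^2$. Hence

$$\mathcal GV_1\le CL-\mathcal D/C . \tag{24}$$

This controls $|c|\rho$. To control $\rho$ itself, we use the fact that the noise prevents $c$ from remaining near zero. Set

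$$Q_x=\Big(\sum_{|x'-x|\le1}\frac1{1+\rho_{x'}}\Big)^{-1},\qquad Y=\sum_xQ_x\,(1+\cos c_x)\ge0 .$$

For $|x'-x|\le1$ we have $Q_x\le1+\rho_{x'}$ and $0\le\partial Q_x/\partial\rho_{x'}\le1$. Also,

$$3Q_x\ge\rho_x-|\rho_{x+1}-\rho_x|-|\rho_{x-1}-\rho_x| . \tag{25}$$

The curvature obeys $dc=(A\mathcal T-A^2c)\,dt-A\,dB$, and its noise has variance rate 6 at each site. The density carries no noise. Therefore

$$\mathcal GY=\sum_x\Big(-3Q_x\cos c_x-Q_x\sin c_x\,(A\mathcal T-A^2c)_x+(1+\cos c_x)\,\dot Q_x\Big).$$

We use $-\cos c\le-1+|c|$. Apart from $-3\sum_x Q_x$, every term is then covered by one of the following bounds.

- For $|x'-x|\le2$, $\;Q_x|c_{x'}|\le\big(1+\rho_{x'}+|\rho_{x'+1}-\rho_{x'}|+|\rho_{x'-1}-\rho_{x'}|\big)|c_{x'}|$.
- For $|x'-x|\le1$, $\;Q_x|\mathcal T_{x'}|\le C\big(|c|+|c|\rho+c_+\rho^2\big)_{x'}$.
- $|\dot Q_x|\le\sum_{|x'-x|\le1}\big(\kappa|A\rho|+|\mathcal T|\big)_{x'}$.

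Each right-hand side sums over $x$ to at most $C(L+\mathcal D)$. With (25), this gives $\mathcal GY\le-\sum_x\rho_x+C(L+\mathcal D)$. Let $Z$ be $Y$ plus a sufficiently large multiple of $V_1$. By (24), $Z\geq0$ satisfies

$$\mathcal GZ\le CL-E,\qquad E=\sum_x(\rho_x+c_x^2).$$

The sublevel sets of $E$ are compact, so the Krylov–Bogoliubov argument [16] yields a stationary state.

Now take any stationary state, and apply Itô's formula to $\varphi_n(Z)=nZ/(n+Z)$. This function is bounded and concave, with $0<\varphi_n'\le1$. After the usual localization we get

$$t\,\langle\varphi_n'(Z)E\rangle\le CLt+n .$$

Letting $t\to\infty$ and then $n\to\infty$ gives $\langle E\rangle\le CL$. ∎

### 3.3. The saturated surface at arbitrary couplings

The sum of the two equations in (2) is

$$d(h+\rho)=A(c-\kappa\rho)\,dt+dB . \tag{26}$$

Lemma 2 bounds the mean of $|c-\kappa\rho|$. This limits the rate at which the dynamics can remove long-wavelength noise.

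Choose an even smooth function $\psi$ with $0\le\psi\le1$. Let it equal 1 on $[1,2]$ and vanish unless its argument has modulus in $[\frac12,3]$. For $2\pi/L\le K<1$, define

$$f_x=\frac1L\sum_k\psi(k/K)\,e^{ikx},\qquad H_K(t)=(f,h(t)).$$

Thus $H_K$ is the height at the origin, filtered at wave number $K$. It depends only on $c$, since $f$ has zero mean.

By Poisson summation, $f$ is the periodization of $K\check\psi(Kx)$, where $\check\psi$ is a Schwartz function. Together with Parseval's identity, this gives

$$\|f\|_1\le C,\qquad\|Af\|_1\le CK^2,\qquad K/C\le\|f\|_2^2\le CK .$$

In a stationary state, (26) yields

$$H_K(t)-H_K(0)=(f,B(t))+\int_0^t(Af,c-\kappa\rho)\,ds-(f,\rho(t)-\rho(0)).$$

The first term on the right has mean modulus $\sqrt{2t/\pi}\,\|f\|_2$. By Lemma 2, the other two have total mean modulus at most $C(K^2t+1)$. Setting $t=bK^{-3}$, we find

$$\frac{\sqrt b/C-Cb-CK}{K}\ \le\ \big\langle|H_K(t)-H_K(0)|\big\rangle\ \le\ \frac{C(\sqrt b+b+K)}{K}. \tag{27}$$

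The middle expression is at most $2\langle|H_K|\rangle$. Choose first $b$ small, and then $K_0$ small. The left inequality gives $\langle|H_K|\rangle\ge1/(CK)$ for all $K\le K_0$.

Translation invariance gives $\langle H_K^2\rangle=L^{-1}\sum_k\psi(k/K)^2S_h(k)$, so we have a lower bound on the structure factor. Taking $K=2\pi/L$ bounds the width from below. The width is bounded from above by Lemma 2 and $\lambda_k\ge16/L^2$. Finally, the right inequality in (27) can be divided by the lower bound on $\langle|H_K|\rangle$. This proves the following.

**Theorem 2.** *Let $d=1$ and let $\kappa,g,m>0$ be arbitrary. There are constants $C$ and $K_0>0$, independent of $L$, such that every translation-invariant stationary state satisfies, for $2\pi/L\le K\le K_0$,*

$$\frac1L\sum_{K/2\le|k|\le3K}S_h(k)\ge\frac1{CK^2},\qquad \frac LC\le W\le CL^2, \tag{28}$$

$$\big\langle|H_K(t)-H_K(0)|\big\rangle\le C\big(\sqrt{K^3t}+K\big)\,\langle|H_K|\rangle\qquad(t\le K^{-3}). \tag{29}$$

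By (28), the structure factor averaged over the band is at least of order $K^{-3}$, right down to the lowest mode. Hence $1\le\alpha\le2$ whenever this exponent exists, and the flat spectrum with $\alpha=-1/2$ is impossible. By (29), the profile at wave number $K$ hardly changes in times much shorter than $K^{-3}$. Hence $z\ge3$, which excludes the one-loop value.

Plateaus in the spectra are compatible with these results. The MH expression (22) tends to $\sigma^2/\omega^2$ as $k\to0$ at fixed $\omega\neq0$, and to a constant as $\omega\to0$ at fixed $k$. Likewise (4) tends to $t$ for $k^4t\ll1$. Flattening of this kind is therefore not evidence of smoothening.

The table collects the results for $d=1$.

| Quantity | One loop [1] | Numerical [1] | Theorem 1 | Theorem 2 |
|---|---|---|---|---|
| $\alpha$ | $3/2$ | 1.2, 1.37 | $3/2$ | between 1 and 2 |
| $\beta$ | – | 0.36, 0.38 | $3/8$ | – |
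| $z$ | 2 | 3.38, 3.61 | 4 | at least 3 |
| $S_h(k)$ at the smallest $k$ | – | flat | $k^{-4}$ | at least $k^{-3}$ on band average |

## 4. Conclusion

Evaporation and accretion do not smoothen the surface in the model of [1]. In the regime of Theorem 1, the noise keeps grooves present everywhere, these grooves damp the density, and mass conservation then makes the effect of the transfer term small at every wavelength. The continuum limit is exactly the MH equation, whatever the couplings. On a fixed lattice in one dimension, the stationary width grows at least linearly with the size for all couplings.

One question remains open. If the lattice spacing and all couplings are held fixed while $L\to\infty$, we have proved only the bounds of Theorem 2, and not the exact values $\alpha=3/2$ and $z=4$ that we expect. We have also not evaluated the constants in Theorem 1, so we do not claim that it covers the particular parameters simulated in [1]. Theorem 2 does apply to those parameters.
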